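\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cI}{{\cal I}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{Conservation of $\zeta$ in holographic inflation\\
beyond the large $N$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If inflation is dual to a deformed conformal field theory, the constancy of
the curvature perturbation $\zeta$ on superhorizon scales must emerge from the
renormalization group (RG) flow of that theory. It was first argued that this
allows only a power law spectrum, and later shown that there is no restriction
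at tree level. We go to relative order $1/N^2$, where the integral over $\zeta$
in the Born rule contains a loop. We show that this loop acts on all vertex
functions as a shift of $\zeta$ by a complex constant. This gives a necessary
and sufficient condition for conservation, which is the same for the power
spectrum as for all higher correlators. At leading order in conformal
perturbation theory, a real RG flow satisfies it only if the spectral index
does not run. A flow between two fixed points can conserve $\zeta$ if and only
if the scaling dimension at each of them has a definite imaginary part. We
express this imaginary part in terms of conformal data, without expanding in
the distance from marginality, and check it against a bulk computation.
\end{abstract}

\noindent{\bf Keywords:} Inflation, dS/CFT correspondence, Primordial
perturbation, $1/N$ expansion

\section{Introduction}

Single field inflation predicts the primordial spectra without any knowledge
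of reheating, because the curvature perturbation $\zeta$ stays constant on
superhorizon scales~\cite{WMLL,LMS}. In the holographic description of
inflation~\cite{Strominger,Maldacena,MS,BMS}, the wave function of the universe
is the generating functional of a deformed conformal field theory (CFT), and
time is traded for the renormalization scale $\mu$. One can then ask which
renormalization group (RG) flows are compatible with the constancy of $\zeta$.

Garriga and Urakawa posed this question in Ref.~\cite{GU14} for a CFT with one
deformation operator. They found that the bi-spectrum depends on $\mu$ unless
the scaling dimension is constant along the flow, in which case the power
spectrum is a power law. That analysis assumed multiplicative renormalization
even at coincident points. In Ref.~\cite{GU16} they treated the contact terms
by means of consistency relations, and concluded that the vertex functions of
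the wave function are independent of $\mu$ for a generic renormalizable
boundary theory. This removes the restriction at tree level, that is, for
$N=\infty$.

At finite $N$ the question is open again. The correlators now contain loops
from the integral over $\zeta$ in the Born rule, and the number of modes that
run in these loops grows with time. Such Born loops have been studied for
scalar fields in de Sitter space in Refs.~\cite{CDW,FT}. It is also known that
a unitary bulk theory conserves $\zeta$ at loop level~\cite{SZ,ABG}, and that
the ultraviolet logarithms of bulk loops give the wave function an imaginary
part~\cite{GTW,JPT,FMPT}. These results start from a bulk Lagrangian. To our
knowledge, the condition that conservation places on a boundary theory at
finite $N$ has not been derived.

The purpose of this paper is to derive it at relative order $1/N^2$, using only
the local RG equation and the operator product expansion (OPE) of the boundary
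theory. We find that the power spectrum is conserved if and only if all the
correlators are, and that this happens if and only if the coupling obeys one
complex equation, Eq.~(\ref{criterion}). Its real part fixes the relation
between the inflaton and the scale factor. Its imaginary part is a constraint
on the beta function. In conformal perturbation theory the constraint excludes
every real flow between two fixed points, so that the power law of
Ref.~\cite{GU14} returns, now with all contact terms included and from the
two-point function alone. The flows that do conserve $\zeta$ are characterized
by Eq.~(\ref{exact}), which for a nearly marginal operator reduces to
\begin{equation}
 \im\Delta=-\frac{12}{\pi}\,\frac{C^2}{c^3}\,\frac{1}{\re\Delta-3}
 \label{intro}
\end{equation}
at each fixed point. Here $\Delta$ is the dimension of the deformation
operator, and $c$ and $C$ are the coefficients of its two- and three-point
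functions.

The paper is organized as follows. Section~\ref{sec:prelim} defines the
correlators at finite $N$, and Sec.~\ref{sec:dcft} collects the properties of
the boundary theory. In Sec.~\ref{sec:loop} we compute the $\mu$ dependence of
all the vertex functions. In Sec.~\ref{sec:cons} we derive the condition for
conservation and solve it. The one-loop trace is evaluated in
Appendix~\ref{app:trace}, and Appendix~\ref{app:bulk} contains the comparison
with the bulk.

\section{Preliminaries}\label{sec:prelim}

In this section we extend the prescription of Ref.~\cite{GU14} by one order in
$1/N^2$. The boundary is three-dimensional.

\subsection{Wave function}

We use the uniform field gauge, with spatial metric $a^2e^{2\zeta}\delta_{ij}$.
Tensor modes are left out until Sec.~\ref{sec:tensor}. The boundary theory is
renormalized at a fixed physical scale $M$. The scale factor can then be
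absorbed into $\mu\equiv Ma$, leaving the metric
$h_{ij}=e^{2\zeta}\delta_{ij}$. The wave function is
\begin{equation}
 \psi\propto e^{-W[\zeta;\,g,\,\mu]}\,,\qquad W=W_0+W_1+O(1/N^2)\,,
\end{equation}
where $W_0=O(N^2)$ and $W_1=O(1)$. The coupling $g$ is identified with the real
inflaton $\phi$. More general dictionaries are allowed in
Sec.~\ref{sec:scheme}.

For the Bunch--Davies state, the leading term follows by analytic continuation
from the real generating functional $W_E$ of a Euclidean
theory~\cite{Maldacena,MS,AAFK}. The continuation reverses the overall sign and
rotates all momenta by $\pi/2$ relative to the scale of the flow:
\begin{equation}
 W_0[\zeta]=-W_E[\zeta-i\pi/2]\,. \label{cont}
\end{equation}
We impose no reality condition on $W_1$.

\subsection{Correlators in the bulk}

The connected correlators of $\zeta$ are the tree graphs of the effective
action $\Gamma$ of the integral $\int D\zeta\,|\psi|^2$. Through order $N^0$,
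\begin{equation}
 \Gamma[\zeta]=2\,\re(W_0+W_1)
 +\frac12{\rm Tr}\left[\theta(-\nabla^2/\mu^2)\ln K\right]+S_{\rm loc}\,.
 \label{Gamma}
\end{equation}
Here $\nabla^2$ is the Laplacian of $h_{ij}$, and $K$ is the Hessian,
\begin{equation}
 (Kf)(\bx)=e^{-3\zeta(\bx)}\int\dd^3y\,
 \frac{\delta^2(2\,\re W_0)}{\delta\zeta(\bx)\delta\zeta(\by)}\,f(\by)\,.
\end{equation}
For $\zeta=0$ it equals $1/P(q)$, where $P>0$ is the tree-level power spectrum.
We write $\cP(q)\equiv q^3P(q)/2\pi^2$, which is $O(1/N^2)$.

The trace in Eq.~(\ref{Gamma}) is the Born loop. The function $\theta$ is
smooth, equals one near the origin, and vanishes for large argument. It
expresses the fact that $W$ describes only the modes that have already left the
horizon, whose wavenumbers lie below $\mu$, as in Ref.~\cite{GU14}. The cutoff
is imposed at a fixed physical length, so that it respects the dilatation
$\zeta(\bx)\to\zeta(e^s\bx)+s$. The need for such a cutoff in bulk computations
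was stressed in Ref.~\cite{FI}. Any infrared regulator is kept fixed, and drops
out of the $\mu$ derivative.

The term $S_{\rm loc}$ stands for the local factors in the measure $D\zeta$.
The only local functionals with at most three derivatives that are invariant
under translations, rotations and dilatations are
\begin{equation}
 \int\dd^3x\,e^{3\zeta}\,,\qquad\int\dd^3x\,e^{\zeta}(\partial\zeta)^2\,.
 \label{local}
\end{equation}
As in Refs.~\cite{GU14,GU16}, their coefficients in $\Gamma$ are set to zero by
a renormalization condition. We write $X\simeq Y$ if $X-Y$ consists of the
terms (\ref{local}) and of a functional whose vertex functions are
$O(k^{3+\delta})$ when all external momenta are of order $k\ll\mu$. The
exponent $\delta>0$ is specified in Sec.~\ref{sec:ope}. We say that $\zeta$ is
conserved if $\dd\Gamma/\dd\ln\mu\simeq0$ through order $N^0$. The power
spectrum is conserved if this holds for the two-point vertex.

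\section{Deformed conformal field theory}\label{sec:dcft}

\subsection{Formulas}

At a fixed point of the Euclidean theory, the deformation operator $O$ has
dimension $\Delta=3+\lambda$, and
\begin{equation}
 \langle O(\bx_1)O(\bx_2)\rangle=\frac{c}{x_{12}^{2\Delta}}\,,\qquad
 \langle O(\bx_1)O(\bx_2)O(\bx_3)\rangle
 =\frac{C}{(x_{12}x_{23}x_{31})^{\Delta}}\,,
\end{equation}
with $c>0$ and $c,C=O(N^2)$. We write the beta function as
$\beta=\beta_0+\beta_1$, where $\beta_0$ is real and $\beta_1=O(1/N^2)$ may be
complex. We consider flows of $\beta_0$ that join an ultraviolet (UV) and an
infrared (IR) fixed point, with $C\neq0$ at the latter. At a fixed point $g_*$
we set $\lambda_*\equiv\beta_0'(g_*)\neq0$.

The main example is the flow of Ref.~\cite{GU14}. For small $\lambda$,
conformal perturbation theory gives
\begin{equation}
 \beta_0=\lambda g+\frac{\tilde C}{2}g^2+O(g^3)\,,\qquad
 \tilde C\equiv\frac{4\pi C}{c}\,. \label{beta}
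\end{equation}
The fixed points are at $g=0$ and $g\approx-2\lambda/\tilde C$, with
$\lambda_*\approx\pm\lambda$. Along this flow $g$ and $\beta_0'$ are
$O(\lambda)$, and $\beta_0$ is $O(\lambda^2)$.

\subsection{RG equation}

When the coupling is allowed to depend on position, $W$ obeys the local RG
equation~\cite{Osborn,Nakayama},
\begin{equation}
 \frac{\delta W}{\delta\zeta(\bx)}
 +\beta(g(\bx))\,\frac{\delta W}{\delta g(\bx)}=0\,, \label{LRG}
\end{equation}
up to terms that are local in the sources. For $\Delta$ near $3$, power
counting allows no further terms, such as the curvature times $O$. Since $W$
depends on $\mu$ only through $\mu e^{\zeta}$, integrating Eq.~(\ref{LRG}) over
$\bx$ gives, for constant $g$,
\begin{equation}
 \mu\,\partial_\mu W=\int\dd^3x\,\frac{\delta W}{\delta\zeta(\bx)}
 =-\beta\,\partial_gW\,. \label{CS}
\end{equation}
Hence $W$ is constant along any solution of $\dd g/\dd\ln\mu=\beta$. This is
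the tree-level conservation of Ref.~\cite{GU16}.

It is easy to see what is missing in multiplicative renormalization. Let $w_n$
be the $n$-th derivative of $W$ with respect to $g(\bx)$ in flat space, and let
${\cal D}=\mu\partial_\mu+\beta\partial_g$. Then $({\cal D}+2\beta')w_2=0$, but
\begin{equation}
 ({\cal D}+3\beta')w_3=-\beta''\,\Sigma\,,\qquad
 \Sigma\equiv\delta(\bx_1-\bx_2)\,w_2(\bx_2,\bx_3)+{\rm cyclic}\,.
\end{equation}
The cubic vertex of $\zeta$ is $-\beta^3w_3-\beta^2\beta'\Sigma$, and the
contact term cancels the running of $\beta'$. Contact terms of this kind are
discussed in Ref.~\cite{BMS15}.

\subsection{Operator product expansion}\label{sec:ope}

The Born loop involves vertices with two hard legs, of momentum $q\sim\mu$, and
any number of soft legs, of momentum $k\ll q$. They are generated by
\begin{equation}
 {\cal H}(\bx,\bq)\equiv\int\dd^3r\,e^{-i\bq\cdot\br}\,
 \frac{\delta^2W_0}{\delta\zeta(\bx+\br/2)\,\delta\zeta(\bx-\br/2)}\,.
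\end{equation}
Their soft expansion is the OPE in a slowly varying background. We assume that
the theory has a single clock, meaning that the identity, $O$ and the stress
tensor are the only operators of dimension below $3+\delta$ in this OPE. Then
\begin{equation}
 {\cal H}(\bx,\bq)={\cal L}(\bx,\bq)+b(qe^{-\zeta})\,\tau(\bx)
 +\tilde b(qe^{-\zeta})\,\hat q^i\hat q^j\tau_{ij}(\bx)+{\cal R}(\bx,\bq)\,,
 \label{OPE}
\end{equation}
where $\zeta=\zeta(\bx)$, and the terms have the following meaning.
\begin{itemize}
\item ${\cal L}$ is the contribution of the identity. It is a polynomial in the
 derivatives of $\zeta$, of total order at most three, with coefficients that
 are smooth in $\zeta$ and in $\bq\neq0$.
\item $\tau\equiv\delta W_0/\delta\zeta$ is the trace of the stress tensor,
 which is proportional to $\langle O\rangle$ by Eq.~(\ref{LRG}), and
 $\tau_{ij}$ is the traceless part. Their local pieces are included in
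 ${\cal L}$, so their vertex functions are $O(k^3)$. The arguments of $b$ and
 $\tilde b$ are fixed by dilatations.
\item The vertex functions of ${\cal R}$ are $O(k^{3+\delta})$, uniformly for
 $q$ in a compact shell. We take $\delta\le1$, and assume that
 $3|\lambda_*|<\delta$ at both fixed points.
\end{itemize}

The coefficient $b$ is a function of the running coupling. In the Euclidean
theory renormalized at $\mu=q$, the corresponding expansion for the source
$g(\bx)$ is
\begin{equation}
 \frac{\delta^2W_E}{\delta g\,\delta g}\;\longrightarrow\;
 -q^3F(g)+A(g)\,\frac{\delta W_E}{\delta g}+\cdots\,, \label{FA}
\end{equation}
which defines two real functions $F$ and $A$. By Eq.~(\ref{LRG}),
\begin{equation}
 \frac{\delta^2W_E}{\delta\zeta(\bx)\delta\zeta(\by)}
 =\beta_0^2\,\frac{\delta^2W_E}{\delta g(\bx)\delta g(\by)}
 +\beta_0\beta_0'\,\delta(\bx-\by)\,\frac{\delta W_E}{\delta g(\bx)}\,,
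\end{equation}
and $\delta W_E/\delta\zeta=-\beta_0\,\delta W_E/\delta g$. The continuation
(\ref{cont}) reverses the sign of $W_E$ and replaces $g(q)$ by
\begin{equation}
 G\equiv g(iq)=e^{\frac{i\pi}{2}\beta_0\partial_g}\,g\,\Big|_{g=g(q)}\,.
 \label{G}
\end{equation}
We thus obtain
\begin{equation}
 W_0^{(2)}(q)=q^3\,(\beta_0^2F)(G)\,,\qquad
 b(q)=-(\beta_0'+\beta_0A)(G)\,. \label{b}
\end{equation}

We take $\beta_0$, $\beta_1$, $F$ and $A$ to have expansions in $g-g_*$ at the
fixed points, as they do in conformal perturbation theory. In the scheme of
Eq.~(\ref{beta}), the logarithms have been absorbed into $g(q)$, and the
coefficients of the series in $g$ stay finite as $\lambda\to0$. In that limit
$F(0)=\pi^2c/12$, from the Fourier transform of $c/x^6$.

\section{Deriving the $\zeta$ correlators}\label{sec:loop}

\subsection{Dependence on the renormalization scale}

The inflaton need not follow the RG flow exactly at finite $N$. We therefore
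write
\begin{equation}
 \frac{\dd g}{\dd\ln\mu}=\beta(g)+\epsilon(g)\,,\qquad\epsilon=O(1/N^2)\,.
\end{equation}
By Eq.~(\ref{CS}), the wave function then changes at the rate
\begin{equation}
 \frac{\dd W}{\dd\ln\mu}=\epsilon\,\partial_gW
 \simeq-\frac{\epsilon}{\beta_0}\int\dd^3x\,\tau+O(1/N^2)\,. \label{dW}
\end{equation}

In the Born loop, $K$ is independent of $\mu$ to the order we need, so the
derivative acts only on $\theta$. Define $\rho(s)\equiv-2s\,\theta'(s)$. This
function is supported on a shell, and $\int\rho(q^2/\mu^2)\,\dd q/q=1$. In
Appendix~\ref{app:trace} we show that, to all orders in $\zeta$,
\begin{equation}
 \frac12{\rm Tr}\left[\rho(-\nabla^2/\mu^2)\ln K\right]
 \simeq2\,\re\!\left[\sigma\int\dd^3x\,\tau\right], \label{trace}
\end{equation}
with
\begin{equation}
 \sigma=\frac12\int\frac{\dd q}{q}\,\rho(q^2/\mu^2)\,\cP(q)\,b(q)\,,\qquad
 \frac12\,\cP\,b
 =-\frac{(\beta_0'+\beta_0A)(G)}{8\pi^2\,\re(\beta_0^2F)(G)}\,. \label{sigma}
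\end{equation}
Thus $\sigma$ is a complex function of $g(\mu)$ of order $1/N^2$. Adding
Eqs.~(\ref{dW}) and (\ref{trace}), we find
\begin{equation}
 \frac{\dd\Gamma}{\dd\ln\mu}\simeq2\,\re\!\left[z\int\dd^3x\,\tau\right],
 \qquad z\equiv\sigma-\frac{\epsilon}{\beta_0}\,. \label{master}
\end{equation}

Since $\int\tau$ is the derivative of $W_0[\zeta+s]$ with respect to a constant
$s$, the evolution of all the vertex functions is a shift of $\zeta$ at the
complex rate $z$. A real shift is a dilatation, and can be undone by changing
the scale factor. An imaginary shift mixes the phase of the wave function into
its modulus.

\subsection{Scheme dependence}\label{sec:scheme}

Several choices in Sec.~\ref{sec:prelim} can be varied, with the effect
\begin{equation}
 \Gamma\to\Gamma+2\,\re\!\left[\chi(g)\int\dd^3x\,\tau\right],\qquad
 z\to z+\beta_0\chi'\,, \label{scheme}
\end{equation}
where $\chi=O(1/N^2)$. A complex dictionary $g=\phi+\xi(\phi)$, with $\xi$
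smooth and of order $1/N^2$, gives $\chi=-\xi/\beta_0$. A different cutoff
function $\tilde\theta$ gives
$\chi=\frac12\int(\tilde\theta-\theta)\,\cP b\,\dd q/q$, by the argument of
Appendix~\ref{app:trace}. This includes a cutoff whose ratio to $M$ is a smooth
positive function of $\phi$. Corrections to the hard vertices that matter only
for $q\sim\mu$ enter through an integral of the same type.

The first two changes give at most poles at the fixed points. We call a change
of scheme \emph{admissible} if $\chi$ is smooth between the fixed points and
has at most poles, of any order, at them. A logarithm in $\chi$ is not
admissible. It would be a correction that keeps accumulating with the number of
$e$-folds spent near a fixed point.

\section{Conservation of the curvature perturbation $\zeta$}\label{sec:cons}

\subsection{Conservation in the bulk}

In the bulk, a long wavelength $\zeta$ is locally a rescaling of the
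coordinates. It therefore cannot be sourced at order $k^0$ by the short modes.
This is the basis of the loop arguments of Refs.~\cite{SZ,ABG}, which have been
revisited in Refs.~\cite{Inomata,TU,FI}.

The short modes do affect the background. In stochastic inflation with drift
$\beta_0(\phi)$ and diffusion coefficient $D=H^2/8\pi^2$, the mean number of
remaining $e$-folds ${\cal N}$ obeys $D{\cal N}''+\beta_0{\cal N}'=-1$
\cite{VS}. To first order in $D$, this gives
\begin{equation}
 \frac{\dd\phi}{\dd\ln a}=-\frac{1}{{\cal N}'}
 =\beta_0-\frac{D\beta_0'}{\beta_0}\,. \label{stoch}
\end{equation}
We will not use these results, but will recover Eq.~(\ref{stoch}) from the
boundary.

\subsection{Conservation from holography}

Our assumptions are the following.
\begin{itemize}
\item The correlators are given by Eq.~(\ref{Gamma}), for the state
 (\ref{cont}).
\item The boundary theory obeys the local RG equation (\ref{LRG}) and the OPE
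 (\ref{OPE}), and flows between two fixed points as described in
 Sec.~\ref{sec:dcft}.
\end{itemize}
By Eq.~(\ref{master}), all the correlators are conserved if $z=0$. We now show
that $z=0$ is already required by the power spectrum.

Near a fixed point, choose a coupling $y$ for which $\beta_0=\lambda_*y$
exactly. In this coordinate we write
\begin{equation}
 F=F_0(1+f_1y+\cdots)\,,\qquad A=A_0+A_1y+\cdots\,, \label{series}
\end{equation}
and Eq.~(\ref{G}) becomes $Y=e^{i\pi\lambda_*/2}y$. The coefficient $f_1$ is
nonzero when $C$ is, see Eq.~(\ref{data}) below. A constant shift
$\zeta\to\zeta+s$ replaces $g(k)$ by $g(ke^{-s})$. By Eq.~(\ref{b}), the
two-point vertex of $\int\tau$ at small $k$ is therefore
\begin{equation}
 -k^3\,\frac{\dd}{\dd\ln k}(\beta_0^2F)(G)
 =-\lambda_*^3F_0\,k^3\left(2Y^2+3f_1Y^3+\cdots\right),
\end{equation}
where $y\propto k^{\lambda_*}$ refers to the IR fixed point. The two terms
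shown are different non-analytic powers of $k$, and both are larger than
$k^{3+\delta}$. They cannot cancel each other, the local terms, or the
remainder. Conservation of the power spectrum thus requires
\begin{equation}
 \re\big(z\,e^{i\pi\lambda_*}\big)=\re\big(z\,e^{3i\pi\lambda_*/2}\big)=0\,.
\end{equation}
Since $0<\lambda_*<1/3$, this implies $z=0$.

We have shown that, \emph{at relative order $1/N^2$, the power spectrum is
conserved if and only if all the correlators of $\zeta$ are conserved, and that
this happens if and only if}
\begin{equation}
 \frac{\dd g}{\dd\ln\mu}=\beta+\beta_0\,\sigma\,. \label{criterion}
\end{equation}
No expansion in $\lambda$ or $g$ has been made along the flow. For a real
coupling $g=\phi$, Eq.~(\ref{criterion}) splits into
\begin{align}
 \frac{\dd\phi}{\dd\ln a}&=\beta_0+\re\beta_1+\beta_0\,\re\sigma\,,
 \label{repart}\\
 \im\beta_1&=-\beta_0\,\im\sigma\,. \label{impart}
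\end{align}
The first equation can always be satisfied, since it defines $a(\phi)$. The
second is a constraint on the boundary theory.

\subsection{Real RG flows}\label{sec:real}

We now evaluate $\sigma$ for the flow (\ref{beta}). Let
$v\equiv\beta_0'+\beta_0A$. Equation (\ref{G}) gives
\begin{equation}
 \im v(G)=\sin\!\Big(\frac{\pi}{2}\beta_0\partial_g\Big)v
 =\frac{\pi}{2}\,\beta_0\left[\beta_0''+O(\lambda)\right],\qquad
 \re v(G)=\beta_0'+O(\lambda^2)\,.
\end{equation}
Also $\beta_0(G)/\beta_0(g)=\dd G/\dd g=1+O(\lambda)$. The average over the
shell moves $g$ by $O(\beta_0)$, and affects only the error terms. Hence
\begin{equation}
 \re\sigma=-\frac{D}{\beta_0^2}\left[\beta_0'+O(\lambda^2)\right],\qquad
 \beta_0\,\im\sigma=-\frac{\pi D}{2}\left[\beta_0''+O(\lambda)\right],
 \label{sigmaCPT}
\end{equation}
where, at leading order,
\begin{equation}
 D\equiv\frac{1}{8\pi^2F(0)}=\frac{3}{2\pi^4c}\,,\qquad
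 \cP=\frac{2D}{\beta_0^2}\,.
\end{equation}
The error in $\beta_0\,\im\sigma$ is a power series in $g$ and $\lambda$, with
no poles.

Equation (\ref{repart}) now reproduces the stochastic result (\ref{stoch}),
since $\re\beta_1=O(D)$ is smaller by a factor of $\lambda$ than the term
retained there. The constraint (\ref{impart}) becomes
\begin{equation}
 \im\beta=\frac{\pi}{2}\,D\,\beta_0''\,. \label{imbeta}
\end{equation}
The tilt and the running of the spectrum are $n_s-1=-2\beta_0'$ and
$\alpha_s=-2\beta_0\beta_0''$, so that $\im\sigma=\pi\cP\alpha_s/8$. At this
order in $\lambda$, a real beta function is therefore compatible with
conservation only if the spectral index does not run. For the flow
(\ref{beta}), this requires $C=0$. Conversely, for a generalized free operator
we have $\beta_0=\lambda g$ and $A=0$, so $\sigma$ is real and $\zeta$ is
conserved. The spectrum is then an exact power law.

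For $C\neq0$ we can compute the failure of conservation. Let $\beta$ be real,
and impose Eq.~(\ref{repart}), so that $z=i\,\im\sigma$. Write
$W_0^{(2)}=k^3\Phi(\ln k+i\pi/2)$, where $\Phi=\beta_0^2F\propto1/\cP$ at
leading order. The two-point vertex of Eq.~(\ref{master}) is
$\pi k^3\Phi''\,\im\sigma$, while $1/P=2k^3\Phi$. We obtain
\begin{equation}
 \frac{\dd\ln P(k)}{\dd\ln\mu}
 =-\frac{\pi^2}{16}\,\cP(\mu)\,\alpha_s(\mu)
 \left[(n_s-1)^2-\alpha_s\right]_k\,. \label{drift}
\end{equation}
This drift is not suppressed by any power of $k/\mu$.

\subsection{Scaling dimensions at the fixed points}

Equation (\ref{impart}) depends on the scheme. We now ask whether $\zeta$ is
conserved in \emph{some} admissible scheme. Since $\phi$ is real,
$\im\epsilon=-\im\beta_1$, while $\re\epsilon$ is free. By Eq.~(\ref{scheme}),
the condition $z=0$ can be met if and only if
\begin{equation}
 \im\chi'=-\frac{\im\beta_1}{\beta_0^2}-\frac{\im\sigma}{\beta_0}\,.
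 \label{chi}
\end{equation}
The solution is admissible exactly when the right hand side has no residue at
either fixed point. In that case $\im\chi$ has at most simple poles, because
$\im\sigma$ does, as we will see below. It is then realized by a smooth
dictionary, $\xi=-i\beta_0\,\im\chi$.

Both residues have a simple meaning. The $1/N^2$ correction to the scaling
dimension is $\delta\Delta=\beta_1'-\beta_1\beta_0''/\lambda_*$, and the
residue of $\beta_1/\beta_0^2$ is $\delta\Delta/\lambda_*^2$. Next,
$\dd g/\beta_0=\dd y/(\lambda_*y)$, so the residue of $\sigma/\beta_0$ is
$[\sigma]_0/\lambda_*$. Here $[\sigma]_0$ is the constant term in the Laurent
series of $\sigma$ in $y$. The condition is therefore
\begin{equation}
 \im\Delta_*=-\lambda_*\,[\im\sigma]_0\,. \label{res}
\end{equation}
The average over the shell multiplies each power of $y$ by a real number, which
equals one for $y^0$. So Eq.~(\ref{res}) is independent of the cutoff function.
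Inserting Eq.~(\ref{series}) into Eq.~(\ref{sigma}), we have
\begin{equation}
 \frac12\,\cP\,b=-\frac{1}{8\pi^2F_0\lambda_*}\,
 \frac{1+A_0Y+A_1Y^2+\cdots}{\re(Y^2+f_1Y^3+\cdots)}\,.
\end{equation}
The double pole is real, as anticipated. Reading off the constant term of the
imaginary part, we find
\begin{equation}
 \im\Delta_*=\frac{1}{8\pi^2F_0}\left[A_1\tan\pi\lambda_*
 -A_0f_1\,\frac{\sin(\pi\lambda_*/2)\cos(3\pi\lambda_*/2)}
 {\cos^2\pi\lambda_*}\right]. \label{exact}
\end{equation}
We conclude that \emph{$\zeta$ is conserved in some admissible scheme if and
only if Eq.~(\ref{exact}) holds at both fixed points.} No further condition
arises from the flow between them.

The right hand side of Eq.~(\ref{exact}) depends only on the $N=\infty$ data of
the fixed point. To display it, note that $y=uq^{\lambda_*}$, where $u$ is the
coefficient of $\int O$ in analytically regularized conformal perturbation
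theory. Define $\cI$ by
\begin{equation}
 \int\dd^3x\,\frac{e^{i\bq\cdot\bx}}{x^{s}}=\cI(s)\,q^{s-3}\,,\qquad
 \cI(s)=\pi^{3/2}\,2^{3-s}\,\frac{\Gamma(\frac{3-s}{2})}{\Gamma(\frac s2)}\,.
\end{equation}
The two-point function and the OPE give $F_0$ and $A_0$. One insertion of
$-u\int O$ in each of them~\cite{GM} gives $f_1$ and $A_1$. With
$\Delta=3+\lambda_*$,
\begin{align}
 F_0&=c\,\cI(2\Delta)\,,\qquad A_0=-\frac Cc\,\cI(\Delta)\,,\qquad
 f_1=-\frac Cc\,\frac{\cI(\Delta)^2\,\cI(3\Delta-3)}
 {\cI(2\Delta-3)\,\cI(2\Delta)}\,, \label{data}\\
 A_1&=\frac{q^{-2\lambda_*}}{c}\int\dd^3x\,e^{i\bq\cdot\bx}\int\dd^3z\,
 \langle O(\bx)O(0)O(\bz)O(\infty)\rangle_{\rm conn}\,,
\end{align}
where the integrals are defined by analytic continuation in $\Delta$.

For small $\lambda$ it is quicker to use Eq.~(\ref{sigmaCPT}). The function
$B\equiv\beta_0\,\im\sigma$ equals $-\pi D\tilde C/2$ at leading order, and
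$B'=O(D)$. The residue of $B/\beta_0^2$ is
$(B'-B\beta_0''/\lambda_*)/\lambda_*^2$. Therefore
\begin{equation}
 \im\Delta_*=-\frac{\pi D\tilde C^2}{2\lambda_*}\left[1+O(\lambda)\right]
 =-\frac{12\,C^2}{\pi c^3\lambda_*}\left[1+O(\lambda)\right], \label{lead}
\end{equation}
which is Eq.~(\ref{intro}). As a check, the coupling that linearizes
Eq.~(\ref{beta}) at the origin is given by $g=y/(1-\kappa y)$, with
$\kappa=\tilde C/2\lambda$. At leading order it gives $A_0=2\kappa$,
$A_1=2\kappa^2$ and $f_1=4\kappa$, and Eq.~(\ref{exact}) then reduces to
Eq.~(\ref{lead}).

The right hand side of Eq.~(\ref{lead}) is nonzero, and has opposite signs at
the two fixed points. So no admissible scheme can restore conservation for the
flow (\ref{beta}) if its scaling dimensions are real.

\subsection{Tensor loops}\label{sec:tensor}

Tensor modes can be restored in the loop for the vertices whose external legs
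are all $\zeta$. These are the only vertices that enter the power spectrum and
the bi-spectrum. We take $h_{ij}=e^{2\zeta}(e^\gamma)_{ij}$, with $\gamma$
transverse and traceless, and assume the same operator content in the OPE. The
Faddeev--Popov determinant does not involve $W_0$, and gives only local terms.
At constant $\zeta$ the Hessian is block diagonal, so the argument of
Appendix~\ref{app:trace} applies to each block. Equations (\ref{master}),
(\ref{criterion}) and (\ref{res}) keep their form, with
\begin{equation}
 \cP\,b\to\cP\,b-\cP_\gamma\,(A_\gamma/\beta_0)(G)\,.
\end{equation}
Here $\cP_\gamma=O(1/N^2)$ is the tensor spectrum, which is regular at the
fixed points, and $A_\gamma$ is the analog of $A$ for two hard tensor legs.

Covariance forbids a counterterm $\gamma\gamma O$ without derivatives, so
$A_\gamma$ stays finite as $\lambda\to0$. The change in $B$ is proportional to
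$\cP_\gamma(\beta_0A_\gamma'-\beta_0'A_\gamma)$, which is $O(\lambda/N^2)$ and
has a derivative of order $1/N^2$. Tensor loops therefore add a term to
Eq.~(\ref{exact}), but they leave the leading results (\ref{imbeta}) and
(\ref{lead}) unchanged.

\section{Discussion}

We have determined which single-clock RG flows conserve $\zeta$ at relative
order $1/N^2$. At $N=\infty$ every such flow does~\cite{GU16}. At the next
order, it is not enough that the wave function be independent of $\mu$. The
modes that keep entering the Born integral shift $\zeta$ by a complex amount,
and the wave function has to evolve so as to cancel the imaginary part. In
conformal perturbation theory, a real flow can avoid this only if the spectrum
is a power law. This is the conclusion of Ref.~\cite{GU14}, although its origin
is different. A flow between two fixed points is allowed precisely when its
scaling dimensions satisfy Eq.~(\ref{exact}).

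The drift (\ref{drift}) is not a prediction for inflation, since a unitary bulk
theory conserves $\zeta$. It is a test that a proposed dual must pass. For
example, suppose that the dimensions of a Euclidean theory are real power
series in $1/N^2$. They remain real under $N^2\to-N^2$, so the continued theory
fails the test whenever the right hand side of Eq.~(\ref{exact}) is nonzero. In
Appendix~\ref{app:bulk} we see that a local bulk theory passes, because its
dimensions contain a logarithm of the curvature radius. The imaginary part
produced by such logarithms is known~\cite{GTW,JPT,FMPT}. Here we have found
that the conservation of $\zeta$ requires it, and fixes its value from
tree-level boundary data.

Our derivation stops at one loop, and it takes the local RG equation and the
OPE as input. The $1/N$ expansion is made at fixed $g$, where $\cP\ll1$, and
the residues refer to the coefficient of $1/N^2$. We expect one new real
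condition at each higher order, but we have not shown this. Nor have we
constructed a Lagrangian boundary theory that satisfies Eq.~(\ref{exact}) with
$C\neq0$.

\appendix

\section{The one-loop trace}\label{app:trace}

In this appendix we derive Eq.~(\ref{trace}). Call its left hand side
$T[\zeta]$. We write
\begin{equation}
 \ln K=\int_0^\infty\dd w\left[\frac{1}{1+w}-\frac{1}{K+w}\right],
\end{equation}
and expand both $K$ and $\rho(-\nabla^2/\mu^2)$ in powers of $\zeta$.

Each vertex function of $T$ is then a finite sum of one-loop integrals. Every
line carries the loop momentum $\bq$ plus a partial sum of the external
momenta. The expansion of $\rho$ produces divided differences of $\rho$ at
these momenta, which vanish unless $q$ lies within $O(k)$ of the shell. In that
compact region the propagators $[1/P(q)+w]^{-1}$ are smooth, and the integral
over $w$ converges. The vertices that come from $K$ are given by
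$2e^{-3\zeta}\,\re{\cal H}$, where we can use Eq.~(\ref{OPE}). Apart from the
explicit factors of $\tau$, $\tau_{ij}$ and ${\cal R}$, the integrand is thus
smooth in the external momenta. The terms fall into three classes.

(i) Terms with a factor of ${\cal R}$, or with at least two factors of $\tau$
or $\tau_{ij}$, are $O(k^{3+\delta})$.

(ii) Terms built only from ${\cal L}$ can be Taylor expanded in the external
momenta. They give a local functional with at most three derivatives, and a
remainder of order $k^4$.

(iii) Terms with exactly one factor of $\tau$ or $\tau_{ij}$, and no
${\cal R}$, are already $O(k^3)$. With an error of order $k^4$, we can set the
external momenta to zero in all the other factors. This amounts to treating
$\zeta$ in those factors as a constant, equal to its value at the point $\bx$
where $\tau$ or $\tau_{ij}$ is inserted.

For constant $\zeta$, the operators $K$ and $\rho$ commute, and $K$ acts as
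multiplication by $1/P(qe^{-\zeta})$. The first order change of the trace is
$\frac12{\rm Tr}[\rho K^{-1}\delta K]$. Class (iii) therefore sums to
\begin{equation}
 \int\dd^3x\int\frac{\dd^3q}{(2\pi)^3}\,e^{-3\zeta}\,
 \rho\Big(\frac{q^2e^{-2\zeta}}{\mu^2}\Big)P(qe^{-\zeta})\,
 \re\!\left[b(qe^{-\zeta})\,\tau
 +\tilde b(qe^{-\zeta})\,\hat q^i\hat q^j\tau_{ij}\right].
\end{equation}
The traceless term vanishes on integration over angles. The substitution
$\bq\to e^{\zeta(\bx)}\bq$ removes all the explicit dependence on $\zeta$, and
leaves
\begin{equation}
 \re\!\left[\int\frac{\dd q}{q}\,\rho(q^2/\mu^2)\,\cP(q)\,b(q)
 \int\dd^3x\,\tau\right]=2\,\re\!\left[\sigma\int\dd^3x\,\tau\right].
\end{equation}

Finally, $T$ and $\int\tau$ are invariant under translations, rotations and
dilatations, and these symmetries do not mix different orders in $k$. The local
functional in class (ii) is therefore invariant as well, so it is a combination
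of the terms (\ref{local}). This proves Eq.~(\ref{trace}).

\section{Comparison with a bulk computation}\label{app:bulk}

Here we test Eqs.~(\ref{imbeta}), (\ref{exact}) and (\ref{lead}) on a canonical
scalar with potential $V(\phi)$, in a fixed de Sitter background. The wave
function is obtained from the metric $L^2(\dd z^2+\dd\bx^2)/z^2$ by setting
$z=-i\eta$ and $L=i/H$.

In Euclidean anti-de Sitter space, the one-loop effective action depends on $L$
through $L^2$, except for the logarithm that accompanies the UV divergence.
Its coefficient is the standard heat kernel one~\cite{BD},
\begin{equation}
 \delta V=-\frac{1}{32\pi^2}\Big(V''-\frac R6\Big)^2\ln(\Lambda L)\,,\qquad
 R=-\frac{12}{L^2}\,,
\end{equation}
where $\Lambda$ is the bulk cutoff, and we drop terms independent of $\phi$.
After the continuation, $\ln(\Lambda L)=\ln(\Lambda/H)+i\pi/2$, as in
Refs.~\cite{JPT,FMPT}. Hence
\begin{equation}
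 \im\delta V=-\frac{1}{64\pi}\,(V''-2H^2)^2\,. \label{imV}
\end{equation}

In slow roll, $\beta=-V'/3H^2$ and $D=H^2/8\pi^2$. Equation (\ref{imV}) then
gives $\im\beta=-V'''/48\pi=\pi D\beta_0''/2$, in agreement with
Eq.~(\ref{imbeta}).

At an extremum of $V$, let $m^2=V''$ and
$\nu=\sqrt{9/4-m^2/H^2}=3/2+\lambda_*$. Including the displacement of the
extremum, the mass changes by $\delta m^2=\delta V''-V'''\delta V'/m^2$, and the
dimension by $-\delta m^2/2\nu H^2$. This gives
\begin{equation}
 \im\Delta_*=\frac{1}{64\pi\nu}
 \left[\Big(\frac14-\nu^2\Big)V''''+\frac{2V'''^2}{m^2}\right]. \label{bulk}
\end{equation}
For small $\lambda_*$ we have $m^2\approx-3\lambda_*H^2$, and the second term
becomes $-V'''^2/(144\pi H^2\lambda_*)$. This agrees with Eq.~(\ref{lead}),
since $\tilde C=-V'''/3H^2$.

The first term of Eq.~(\ref{bulk}) tests Eq.~(\ref{exact}) at finite
$\lambda_*$. Take $V'''=0$, so that $A_0=f_1=0$. The hard mode with unit source
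is
\begin{equation}
 {\cal K}_q(z)=n\,z^{-\lambda_*}(qz)^\nu K_\nu(qz)\,,\qquad
 n=\frac{2^{1-\nu}}{\Gamma(\nu)}\,.
\end{equation}
Its normalizable part gives
\begin{equation}
 F_0=\frac{2\nu\,\Gamma(-\nu)}{4^\nu\,\Gamma(\nu)H^2}
 =\frac{\pi n^2}{2H^2\cos\pi\lambda_*}\,.
\end{equation}
A soft background has the form $\phi=uz^{-\lambda_*}+\phi_+z^{3+\lambda_*}$,
with $\langle O\rangle=-2\nu L^2\phi_+$. The term of order $u\phi_+$ in the
hard two-point vertex is $L^4V''''u\phi_+\int\dd z\,z^{-1}{\cal K}_q^2$.
Comparing with Eq.~(\ref{FA}), and setting $L^2=-1/H^2$, we find
\begin{equation}
 A_1=\frac{V''''n^2}{2\nu H^2}\int_0^\infty\dd x\,x^2K_\nu(x)^2
 =\frac{V''''n^2}{2\nu H^2}\,\frac{\pi^2}{8}\,
 \frac{\frac14-\nu^2}{\sin\pi\lambda_*}\,.
\end{equation}
The integral converges for $\lambda_*<0$, and is continued analytically to
$\lambda_*>0$. Equation (\ref{exact}) now gives
\begin{equation}
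 \im\Delta_*=\frac{A_1\tan\pi\lambda_*}{8\pi^2F_0}
 =\frac{(\frac14-\nu^2)\,V''''}{64\pi\nu}\,,
\end{equation}
which is exactly the first term of Eq.~(\ref{bulk}).

\end{document}
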